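\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{question}[teo]{Question}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{example}[teo]{Example}

\numberwithin{equation}{section}

\def\mz{\mathbb{Z}}
\def\J{\mathbf{J}}
\def\wa{\mathbf{a}}
\def\wb{\mathbf{b}}
\def\Vol{\mathrm{Vol}}
\def\So{\Sigma_{\mathrm{odd}}}

\begin{document}
\title[Kashaev invariants at typical roots of unity]{Kashaev invariants of octahedral links at typical roots of unity and the Bettin--Drappeau Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the Kashaev invariants of two infinite families of hyperbolic links at arbitrary roots of unity, using state sums whose terms stay positive under Galois conjugation.
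We then prove that the limit law conjectured by Bettin and Drappeau, previously known only for the figure-eight knot, holds for infinitely many hyperbolic links in $S^3$. For the universal hyperbolic links in connected sums of copies of $S^2\times S^1$, its main term must be multiplied by $\frac23$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Volume Conjecture of Kashaev (\cite{Ka}), as reformulated by Murakami and Murakami (\cite{MM}), concerns the value of the $N$-colored Jones polynomial $J_N(L)$ of a link at the single root of unity $e^{2\pi i/N}$. Following Zagier (\cite{Za}), one can study all the primitive roots at once. For a reduced fraction $x$ with denominator $N$, put
$$\J_L(x)\doteq\big|J_N(L)(e^{2\pi ix})\big|,$$
with the unknot normalized to $1$. The Volume Conjecture predicts that $\log\J_L(1/N)\sim\frac{\Vol(L)}{2\pi}N$ for hyperbolic $L$. The fractions $1/N$ are very special, and Bettin and Drappeau predicted how the volume should appear at a typical fraction. Let $\mathcal F_X$ be the set of reduced fractions in $(0,1)$ with denominator at most $X$, with the uniform probability.

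\begin{conj}[Bettin--Drappeau, {\cite[Conjecture 2]{BD1}}]\label{conj:BD}
For each hyperbolic knot $L$ there is a constant $D_L$ such that, for $x\in\mathcal F_X$ and $X\to\infty$,
$$\frac{\log\J_L(x)}{\frac{\Vol(L)}{2\pi}\log X}-\frac{12}{\pi^2}\log\log X-D_L$$
converges in distribution to the stable law $S_1(\frac6\pi,1,0)$. In particular, for almost all $x$,
\begin{equation}\label{eq:lln}
\log\J_L(x)\sim\frac{12}{\pi^2}\,\frac{\Vol(L)}{2\pi}\,\log X\,\log\log X.
\end{equation}
\end{conj}

The statement makes equal sense for links. For the figure-eight knot, \eqref{eq:lln} was proved in \cite{BD1}. The limit law for that knot was proved by Aistleitner and Borda (\cite{AB}), who derived it from the almost everywhere continuity of Zagier's function $\log(\J_L(x)/\J_L(1/x))$. We know of no other hyperbolic knot or link for which even \eqref{eq:lln} has been established. The Volume Conjecture, by comparison, is known for several small knots (see the references in \cite{BD1}), for the Borromean rings (\cite{GL}) and for Whitehead chains (\cite{V}).

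The difficulty is cancellation. At a typical $x$ every partial quotient of $x$ contributes to the invariant, and cancellation has to be excluded at all these scales together. Our starting point is Costantino's proof (\cite{Co}) of the Volume Conjecture for the \emph{universal hyperbolic links} of \cite{CT}. There the shadow state sum collapses to a power of one $6j$-symbol, which becomes a sum of positive terms at $e^{2\pi i/N}$, and the largest term gives the volume of an ideal octahedron. We proceed as follows:
\begin{enumerate}
\item Costantino's terms are fourth powers, so they are positive at every primitive root. The same positivity holds for a family $W_g$, $g\geq1$, of Whitehead chains in $S^3$, also built from regular ideal octahedra.
\item At an arbitrary root, a quantum factorial is governed by one Lobachevsky function for each partial quotient, and these can be maximized independently.
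\item By positivity, pairs of states give a lower bound for the invariant when two continued fractions are concatenated.
\item The subadditive ergodic theorem then identifies the second term of the asymptotics. No continuity statement is needed.
\end{enumerate}

We now describe the contents. Section \ref{sec:recalls} collects the known formulas. In Section \ref{sec:growth} we prove the following (Theorem \ref{teo:growth} below). Here $\Sigma(x)$ is the sum of the partial quotients of $x=[0;a_1,\dots,a_r]$, and $\So(x)$ is the sum of those $a_i$ for which the tail $[0;a_{i+1},\dots,a_r]$ has odd denominator.

\begin{teo}
Let $x\in(0,1)$ have denominator $N$. Then
$$\log\J_{W_g}(x)=\frac{\Vol(W_g)}{2\pi}\,\Sigma(x)+O(\log N).$$
If $N$ is odd and $L$ is a universal hyperbolic link, then
$$\log\J_{L}(x)=\frac{\Vol(L)}{2\pi}\,\So(x)+O(\log N).$$
\end{teo}

We deduce that \eqref{eq:lln} is false for every universal hyperbolic link, although these links satisfy the Volume Conjecture: the correct constant is $\frac{8}{\pi^2}$. We also show that for every knot or link in $S^3$, $\log\J_L(x)$ is at most of the conjectured order. In the last section we prove our main result (Theorem \ref{teo:main} below):

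\begin{teo}
The limit law of Conjecture \ref{conj:BD} holds for all the hyperbolic links $W_g\subset S^3$, $g\geq1$. In particular it holds for the Borromean rings $W_1$.
\end{teo}

The link $W_g$ has $2g+1$ components. We thus prove the conjecture, read for links, on an infinite family of unbounded volume. We do not prove it for any new knot in $S^3$. We also leave the following open:
\begin{question}
For a universal hyperbolic link $L$, does $\log\J_L(x)$ obey a stable limit law on the fractions with odd denominator?
\end{question}

\section{Recalls on state sums and continued fractions}\label{sec:recalls}
Everything in this section is known. Throughout the paper, implied constants and the letter $C$ depend at most on the link.

\subsection{Two positive state sums}
For real $x$ and an integer $n\geq0$ let
$$P_n(x)\doteq\prod_{j=1}^n|2\sin\pi jx|.$$
If $x$ has denominator $N$, then $P_n(x)>0$ for $0\leq n<N$, and
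\begin{equation}\label{eq:reflection}
P_n(x)\,P_{N-1-n}(x)=N.
\end{equation}
We write $[n]=(t^{n/2}-t^{-n/2})/(t^{1/2}-t^{-1/2})$, and $v_8$ for the volume of the regular ideal octahedron.

A universal hyperbolic link $L$ of complexity $c\geq1$ lies in $\#_{c+1}S^2\times S^1$, and its complement is hyperbolic of volume $2cv_8$ (\cite{CT}). Its colored Jones invariants are defined in \cite{Co}, and we use them to define $\J_L$. They vanish for even $N$. For $N=2k+1$, it is shown in \cite[Section 4]{Co} that the value at $t^{1/2}=e^{\pi i/N}$ is, up to sign,
$$\Big(\sum_{j=0}^k\Big(\frac{[k]!}{[j]!\,[k-j]!}\Big)^4\Big)^c.$$
This identity can be Galois conjugated, and the summands remain fourth powers of real numbers. Since $P_k(x)^2=N$ by \eqref{eq:reflection}, for every $x$ with denominator $N$ we get
\begin{equation}\label{eq:universal}
\J_L(x)=\Big(\sum_{j+l=k}\frac{N^2}{P_j(x)^4P_l(x)^4}\Big)^c.
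\end{equation}

\begin{defi}
Let $W_g\subset S^3$ be the Whitehead chain $W_{0,1,g,g}$ of \cite{V}. It is the closure of the composition of $2g+1$ two-strand tangles: $g$ clasps, $g$ mirror images of the clasp, and one belt, that is, an unknot encircling the two strands.
\end{defi}

The link $W_g$ is a belted sum of $2g$ Whitehead links. It is hyperbolic, and $\Vol(W_g)=2gv_8$ (\cite{Ad}, \cite{V}). Zheng computed the action of the clasp and of the belt on the irreducible summands of the tensor square of the $N$-dimensional representation. His formulas give (\cite{Zh}, \cite{V}), up to a sign and a power of $t$,
$$J_N(W_g)=\sum_{n=0}^{N-1}\frac{[N(2n+1)]}{[N]}\big(\xi_n(t)\,\xi_n(t^{-1})\big)^g,$$
$$\xi_n(t)=\sum_{k=0}^{N-1-n}t^{-N(k+n)}\prod_{j=1}^n\frac{(1-t^{N-k-j})(1-t^{k+j})}{1-t^j}.$$
Let $t=e^{2\pi ix}$,  where $x$ has denominator $N$. The quotient $[N(2n+1)]/[N]$ becomes $2n+1$. The numerator of each factor of the product becomes $|1-t^{k+j}|^2$, and the denominators do not depend on $k$. Hence $|\xi_n|=\sum_kP_{n+k}^2/(P_nP_k^2)$, and \eqref{eq:reflection} gives
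\begin{equation}\label{eq:chain}
\J_{W_g}(x)=\sum_{n=0}^{N-1}(2n+1)\Big(\sum_{k+l=N-1-n}\frac{N^2}{P_n(x)P_k(x)^2P_l(x)^2}\Big)^{2g}.
\end{equation}
All indices in \eqref{eq:universal} and \eqref{eq:chain} are non-negative integers. For instance, $\J_{W_1}(\frac12)=16$ is the determinant of the Borromean rings.

\subsection{Continued fractions}
A \emph{word} is a non-empty sequence $\wa=(a_1,\dots,a_r)$ of positive integers. We associate to it the numbers
$$N_{r+1}=0,\qquad N_r=1,\qquad N_{i-1}=a_iN_i+N_{i+1},\qquad x_i=N_{i+1}/N_i.$$
Its \emph{value} is $x=x_0=[0;a_1,\dots,a_r]\in(0,1]$, a reduced fraction with denominator $N=N_0$. Let
$$\Sigma(\wa)\doteq\sum_{i=1}^ra_i,\qquad \So(\wa)\doteq\sum_{i:\ N_i\text{ odd}}a_i,\qquad \ell(\wa)\doteq\sum_{i=1}^r\log(1+a_i).$$
The first two sums depend only on the value $x$. We will use the elementary relations
\begin{equation}\label{eq:cf}
\frac1{x_{i-1}}=a_i+x_i,\qquad N_{i-1}\geq2N_{i+1},\qquad N_i\geq2^{(r-i-1)/2}.
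\end{equation}
They show that, for $N\geq2$, both $r$ and $\ell(\wa)$ are $O(\log N)$. We also recall Legendre's criterion: a reduced fraction $p/q$ with $|\alpha-p/q|<1/(2q^2)$ is a convergent of $\alpha$.

\begin{teo}[Bettin--Drappeau, \cite{BD2}]\label{teo:stable}
There is a constant $D_0$ such that, for $x\in\mathcal F_X$ and $X\to\infty$, the variable
$\frac{\Sigma(x)}{\log X}-\frac{12}{\pi^2}\log\log X-D_0$
converges in distribution to $S_1(\frac6\pi,1,0)$.
\end{teo}

\begin{teo}[Panov \cite{Pa}, Liehl \cite{Li}]\label{teo:mean}
The mean of $\Sigma(x)$ over the reduced fractions in $(0,1)$ with denominator $N$ is asymptotic to $\frac{6}{\pi^2}(\log N)^2$.
\end{teo}

\subsection{The Lobachevsky function and the double sine function}
The function $\Lambda(\theta)=-\int_0^\theta\log|2\sin s|\,ds$ is odd and $\pi$-periodic. It satisfies $\Lambda(2\theta)=2\Lambda(\theta)+2\Lambda(\theta+\frac\pi2)$ and $8\Lambda(\frac\pi4)=v_8$. Since its derivative has only logarithmic singularities, for $a\geq1$ we have
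\begin{equation}\label{eq:modulus}
\theta\equiv\theta'+O(1/a)\pmod\pi\quad\Longrightarrow\quad a\,|\Lambda(\theta)-\Lambda(\theta')|=O(\log(1+a)).
\end{equation}

For $x>0$ the double sine function $S_x$ with periods $1$ and $x$ is meromorphic and satisfies
\begin{equation}\label{eq:doublesine}
S_x(z+x)=\frac{S_x(z)}{2\sin\pi z},\qquad S_x(z+1)=\frac{S_x(z)}{2\sin(\pi z/x)},\qquad S_x(x)=x^{-1/2}.
\end{equation}
For $-\frac x2<u<1+\frac x2$ we have $S_x(u+\frac x2)=e^{-G(x,u)}$, where
\begin{equation}\label{eq:G}
G(x,u)\doteq-\int_0^\infty\Big(\frac{\sinh((u-\frac12)t)}{2\sinh\frac t2\,\sinh\frac{xt}2}-\frac{2u-1}{xt}\Big)\frac{dt}t.
\end{equation}
See \cite{KK} and, up to a change of variable, \cite{Ru}. In terms of \eqref{eq:G}, the first equation in \eqref{eq:doublesine} reads
\begin{equation}\label{eq:logsin}
\int_0^\infty\Big(\frac{\cosh((u-\frac12)t)}{\sinh\frac t2}-\frac2t\Big)\frac{dt}t=-\log(2\sin\pi u),\qquad 0<u<1.
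\end{equation}

\section{The Kashaev invariants at an arbitrary root of unity}\label{sec:growth}
In this section we first estimate $P_n(x)$ in terms of the partial quotients of $x$. We then insert the estimate in the two state sums, and in the last subsection we draw some consequences.

\subsection{Quantum factorials}
A reciprocity formula for quantum factorials is the main tool of \cite{BD1}. We need a version in which the dual index $n'$ can be chosen with some freedom.

\begin{lemma}\label{lem:reciprocity}
Let $0<x\leq1$.
\begin{enumerate}
\item If $n,n'\geq0$ are integers and $u=(n+\frac12)x-n'$ lies in $(-\frac x2,1+\frac x2)$, then
$$P_n(x)=x^{-1/2}\,e^{G(x,u)}\,P_{n'}(1/x).$$
\item If $0\leq u\leq1$, then $G(x,u)=-\frac{1}{\pi x}\Lambda(\pi u)+O(1)$.
\item If $-\frac x4\leq u\leq1+\frac x4$, then $\partial_uG=O(x^{-1}\log(2/x))$ and $\partial_xG=O(x^{-2})$.
\end{enumerate}
\end{lemma}
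\begin{proof}
(1) Suppose that $x$ is irrational. The first equation in \eqref{eq:doublesine} gives $|S_x((n+1)x)|=x^{-1/2}/P_n(x)$. Since $(n+1)x=u+\frac x2+n'$, the second equation gives $|S_x((n+1)x)|=S_x(u+\frac x2)/P_{n'}(1/x)$. This proves the formula, which extends to rational $x$ by continuity.

(2) Put $v=u-\frac12$. Integrating \eqref{eq:logsin} from $\frac12$ to $u$ we find
$$\frac{\Lambda(\pi u)}{\pi}=\int_0^\infty\Big(\frac{\sinh vt}{t\sinh\frac t2}-\frac{2v}t\Big)\frac{dt}t.$$
Therefore
$$G(x,u)+\frac{\Lambda(\pi u)}{\pi x}=\int_0^\infty\frac{\sinh vt}{\sinh\frac t2}\Big(\frac1{xt}-\frac1{2\sinh\frac{xt}2}\Big)\frac{dt}t.$$
The first quotient has modulus at most $1$. The rest of the integrand is positive, and its integral is finite and independent of $x$.

(3) We have
$$\partial_uG=-\int_0^\infty\Big(\frac{\cosh vt}{2\sinh\frac t2\sinh\frac{xt}2}-\frac2{xt^2}\Big)dt,\qquad
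\partial_xG=\int_0^\infty\Big(\frac{\sinh vt\,\cosh\frac{xt}2}{4\sinh\frac t2\sinh^2\frac{xt}2}-\frac{2v}{x^2t^2}\Big)dt.$$
For $t\leq1$, Taylor expansion shows that the integrands are $O(x^{-1})$ and $O(x^{-2})$ respectively. For $t\geq1$ we have $\cosh vt/\sinh\frac t2=O(e^{xt/4})$, and the substitution $s=xt$ gives the stated bounds.
\end{proof}

\begin{defi}
Given a word and an integer $0\leq n<N$, the \emph{descent} of $n$ is the sequence $n_0=n$, $n_{i+1}=\lfloor(n_i+\frac12)x_i\rfloor$.
\end{defi}
By induction $0\leq n_i<N_i$, so that $n_r=0$.

\begin{lemma}\label{lem:tracking}
Let $\nu_0=n,\nu_1,\dots,\nu_m$ be integers, with $m\leq r$, and suppose that $u_i=(\nu_i+\frac12)x_i-\nu_{i+1}$ satisfies $|u_i|\leq5$ for $0\leq i<m$. Then, for $1\leq i\leq m$,
$$\nu_i=\frac{nN_i}N+O(1),\qquad u_{i-1}\equiv\frac{nN_i}{N}+O(1/a_i)\pmod1.$$
\end{lemma}
\begin{proof}
Let $\eta_i=\nu_i-nN_i/N$. Then $\eta_0=0$ and $\eta_{i+1}=x_i(\eta_i+\frac12)-u_i$. Since $x_i\leq1$ and $x_ix_{i+1}\leq\frac12$, we get $|\eta_i|\leq24$. Finally
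$u_{i-1}=nN_i/N-\nu_i+x_{i-1}(\eta_{i-1}+\frac12)$, and $x_{i-1}\leq1/a_i$.
\end{proof}

The next estimate is in the spirit of those obtained from Ostrowski expansions in \cite{AB}. Here the arguments of $\Lambda$ are linear in $n$, which suits state sums whose indices satisfy linear relations.

\begin{prop}\label{prop:factorial}
Let $0\leq n<N$, let $(n_i)$ be its descent, and let $1\leq m\leq r$. Then
$$\log P_n(x)=\log P_{n_m}(x_m)-\frac1\pi\sum_{i=1}^ma_i\,\Lambda\Big(\frac{\pi nN_i}{N}\Big)+O\big(\ell(a_1,\dots,a_m)\big).$$
For $m=r$ the first term on the right is zero.
\end{prop}
\begin{proof}
For the descent, $u_{i-1}=(n_{i-1}+\frac12)x_{i-1}-n_i$ lies in $[0,1)$. By \eqref{eq:cf} and points (1) and (2) of Lemma \ref{lem:reciprocity},
$$\log P_{n_{i-1}}(x_{i-1})=\log P_{n_i}(x_i)-\frac{a_i}\pi\Lambda(\pi u_{i-1})+O(\log(1+a_i)).$$
By Lemma \ref{lem:tracking} and \eqref{eq:modulus} we may replace $u_{i-1}$ by $nN_i/N$. Now sum over $i$.
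\end{proof}

\subsection{The growth of the invariants}
We need to know the maxima of two functions, and to reach them at all scales at the same time.

\begin{lemma}\label{lem:maxima}
For all real $\alpha,\beta$,
$$\phi(\beta)\doteq\Lambda(\beta)+\Lambda(\tfrac\pi2-\beta)\leq\frac{v_8}4,\qquad f(\alpha,\beta)\doteq\Lambda(\alpha)+2\Lambda(\beta)-2\Lambda(\alpha+\beta)\leq\frac{v_8}2.$$
Equality holds for $\alpha=\frac\pi2$, $\beta=\frac\pi4$.
\end{lemma}
\begin{proof}
The first inequality follows from $\phi'=-\log|\tan\beta|$. If $\alpha\in\pi\mz$ then $f=0$. Otherwise $\partial_\beta f=2\log|\sin(\alpha+\beta)/\sin\beta|$, which has the same sign on both sides of each of its singularities. At a maximum in $\beta$ we thus have $|\sin(\alpha+\beta)|=|\sin\beta|$, that is, $\alpha\equiv-2\beta\pmod\pi$. There $f=4\Lambda(\beta)-\Lambda(2\beta)=2\phi(\beta)$.
\end{proof}

\begin{lemma}\label{lem:choice}
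For each word and each $\tau\in(0,1)$ there is an integer $n$ with $0\leq n\leq(\tau+\frac1{25})N$ such that $nN_i/N\equiv\tau+O(1/a_i)\pmod1$ for all $1\leq i\leq r$.
\end{lemma}
\begin{proof}
The condition is empty when $a_i<100$. If this is the case for all $i$, take $n=0$. Otherwise let $i_1>i_2>\cdots$ be the indices with $a_i\geq100$, and start from the real number $w=\tau N/N_{i_1}$. For $i=i_2,i_3,\dots$ in turn, increase $w$ by less than $N/N_i$ so that $wN_i/N\equiv\tau\pmod1$. At the end let $n=\lfloor w\rfloor$.

By \eqref{eq:cf}, the increases made after treating the index $i$ add up to at most $\sum_{j<i}N/N_j\leq4N/N_{i-1}$. The rounding changes $w$ by at most $1\leq N/N_{i-1}$. So the final error at the index $i$ is at most $5N_i/N_{i-1}\leq5/a_i$. Moreover $n\leq\tau N+4N/N_{i_1-1}\leq(\tau+\frac1{25})N$.
\end{proof}

\begin{teo}\label{teo:growth}
Let $x\in(0,1)$ have denominator $N$.
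\begin{enumerate}
\item $\log\J_{W_g}(x)=\frac{\Vol(W_g)}{2\pi}\,\Sigma(x)+O(\log N)$.
\item If $N$ is odd and $L$ is a universal hyperbolic link, then $\log\J_L(x)=\frac{\Vol(L)}{2\pi}\,\So(x)+O(\log N)$.
\end{enumerate}
\end{teo}
\begin{proof}
The terms of \eqref{eq:universal} and \eqref{eq:chain} are positive, and their number is bounded by a power of $N$. So it is enough to find the largest term up to a power of $N$. We will repeatedly use that $N_i/N\leq1/a_i$.

(1) Let $n+k+l=N-1$, and put $\alpha_i=\pi nN_i/N$ and $\beta_i=\pi kN_i/N$. Then $\pi lN_i/N\equiv-\alpha_i-\beta_i+O(1/a_i)\pmod\pi$. Proposition \ref{prop:factorial} and \eqref{eq:modulus} give
$$\log\frac{N^2}{P_nP_k^2P_l^2}=\frac1\pi\sum_{i=1}^ra_i\,f(\alpha_i,\beta_i)+O(\log N).$$
By Lemma \ref{lem:maxima} this is at most $\frac{v_8}{2\pi}\Sigma(x)+O(\log N)$. Now choose $n$ and $k$ by Lemma \ref{lem:choice}, with $\tau=\frac12$ and $\tau=\frac14$ respectively. Then $n+k<N$, so this choice occurs in \eqref{eq:chain}. By \eqref{eq:modulus} it attains the bound up to $O(\log N)$. We conclude because $\Vol(W_g)=2gv_8$.

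(2) Let $j+l=\frac{N-1}2$ and put $\beta_i=\pi jN_i/N$. Then $\pi lN_i/N=\frac\pi2N_i-\beta_i+O(1/a_i)$. If $N_i$ is even, the contributions of $j$ and $l$ at the index $i$ cancel, because $\Lambda$ is odd. Hence
$$\log\frac{N^2}{P_j^4P_l^4}=\frac4\pi\sum_{i:\ N_i\text{ odd}}a_i\,\phi(\beta_i)+O(\log N)\leq\frac{v_8}\pi\,\So(x)+O(\log N).$$
Lemma \ref{lem:choice} with $\tau=\frac14$ provides $j<N/2$ attaining this bound up to $O(\log N)$. We conclude because $\Vol(L)=2cv_8$.
\end{proof}

\subsection{Properties and examples}
\begin{example}
For $x=1/N$ we have $\Sigma(x)=\So(x)=N$, and Theorem \ref{teo:growth} gives back the Volume Conjecture for the two families (\cite{V}, \cite{Co}). For $N=2k+1$ and $x=2/N=[0;k,2]$ we have $\So(x)=2$. So the invariants of a universal hyperbolic link grow only polynomially at $e^{4\pi i/N}$.
\end{example}

\begin{lemma}\label{lem:odd}
Let $x\in(0,1)$ have odd denominator $N$, and let $x^*\in(0,1)$ be the fraction with denominator $N$ such that $2x^*\equiv x\pmod1$. Then
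$$\So(x)=\tfrac43\,\Sigma(x)-\tfrac23\,\Sigma(x^*)+O(\log N).$$
\end{lemma}
\begin{proof}
Consider the lattice $\Gamma_x=\{(q,b)\in\mz^2:\ b\equiv qNx\pmod N\}$. To a primitive vector $(q,b)$ of $\Gamma_x$ with $q>0$ and $b\neq0$ assign the weight $N/(q|b|)$. Let $q_i$ be the denominators of the convergents of $x$. These convergents give the primitive vectors $(q_{i-1},(-1)^{i-1}N_i)$, $1\leq i\leq r$. Since $N=q_iN_i+q_{i-1}N_{i+1}$, the $i$-th of them has weight between $a_i$ and $a_i+2$. By Legendre's criterion, every vector of weight greater than $2$ is one of them. Thus for any fixed $K\geq2$, the sum of the weights greater than $K$ is $\Sigma(x)+O_K(\log N)$. If we keep only the vectors with $b$ odd, it is $\So(x)+O_K(\log N)$.

The map $(q,b)\mapsto(q,2b)$ identifies $\Gamma_{x^*}$ with the sublattice of $\Gamma_x$ on which $b$ is even. So we obtain a bijection from the primitive vectors of $\Gamma_x$ to those of $\Gamma_{x^*}$ by sending $(q,b)$ to $(q,b/2)$ if $b$ is even, and to $(2q,b)$ if $b$ is odd. It multiplies the weight by $2$ in the first case and by $\frac12$ in the second. Therefore
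$$\Sigma(x^*)=2\big(\Sigma(x)-\So(x)\big)+\tfrac12\So(x)+O(\log N).\qedhere$$
\end{proof}

\begin{cor}\label{cor:twothirds}
Let $L$ be a universal hyperbolic link. For all but $o(X^2)$ of the fractions $x\in\mathcal F_X$ with odd denominator,
$$\log\J_L(x)\sim\frac{8}{\pi^2}\,\frac{\Vol(L)}{2\pi}\,\log X\,\log\log X.$$
In particular \eqref{eq:lln} fails for $L$, even after discarding the even denominators.
\end{cor}
\begin{proof}
The map $x\mapsto x^*$ permutes the fractions with a given odd denominator. By Theorem \ref{teo:stable}, outside a set of $o(X^2)$ fractions both $\Sigma(x)$ and $\Sigma(x^*)$ are asymptotic to $\frac{12}{\pi^2}\log X\log\log X$. Now apply Lemma \ref{lem:odd} and Theorem \ref{teo:growth}.
\end{proof}

In the same way, Theorem \ref{teo:mean} shows that the volume can be read from the product of the Galois conjugates of the Kashaev invariant. Below, $\varphi$ is Euler's function and the sums run over the reduced fractions in $(0,1)$ with denominator $N$.

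\begin{cor}
As $N\to\infty$, with $N$ odd in the case of a universal hyperbolic link $L$,
$$\sum_x\log\J_{W_g}(x)\sim\frac{3\Vol(W_g)}{\pi^3}\,\varphi(N)(\log N)^2,\qquad
\sum_x\log\J_{L}(x)\sim\frac{2\Vol(L)}{\pi^3}\,\varphi(N)(\log N)^2.$$
\end{cor}

Upper bounds do not require positivity. For $x=1/N$ a bound of the following kind is due to Garoufalidis and L\^e (\cite{GL}).

\begin{prop}
If $L\subset S^3$ is the closure of a braid with $c$ crossings, then for every $x\in(0,1)$ with denominator $N$,
$$\log\J_L(x)\leq\frac{c\,v_8}{2\pi}\,\Sigma(x)+O(\log N).$$
Hence $\log\J_L(x)\leq C\log X\log\log X$ for almost all $x\in\mathcal F_X$.
\end{prop}
\begin{proof}
We compute the invariant with Kashaev's $R$-matrix (\cite{MM}) and apply Galois conjugation. This gives a sum of at most $N^C$ terms. The modulus of each non-zero term is a product, over the crossings, of factors $N/(P_{n_1}P_{n_2}P_{n_3}P_{n_4})$ with $0\leq n_j<N$ and $\sum n_j\equiv-1\pmod N$. If $\theta_1+\dots+\theta_4\in\pi\mz$, then by Lemma \ref{lem:maxima}
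$$2\sum_j\Lambda(\theta_j)=f(-\theta_1-\theta_2,\theta_1)+f(-\theta_3-\theta_4,\theta_3)\leq v_8.$$
So by Proposition \ref{prop:factorial} and \eqref{eq:modulus}, the logarithm of each factor is at most $\frac{v_8}{2\pi}\Sigma(x)+O(\log N)$. The last assertion follows from Theorem \ref{teo:stable}.
\end{proof}

\section{The Bettin--Drappeau Conjecture for Whitehead chains}
Theorems \ref{teo:stable} and \ref{teo:growth} already give \eqref{eq:lln} for $W_g$. They do not give the limit law, because the error $O(\log N)$ is as large as the fluctuations of $\Sigma(x)$. In this section we show that this error is almost always close to a fixed multiple of $\log N$.

\begin{teo}\label{teo:main}
For each $g\geq1$ there is a constant $\kappa_g$ such that, for $x\in\mathcal F_X$ and $X\to\infty$,
$$\frac1{\log X}\Big(\log\J_{W_g}(x)-\frac{\Vol(W_g)}{2\pi}\,\Sigma(x)\Big)\longrightarrow\kappa_g$$
in probability. Consequently the limit law of Conjecture \ref{conj:BD} holds for $W_g$, with $D_{W_g}=D_0+2\pi\kappa_g/\Vol(W_g)$.
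\end{teo}

The proof rests on two lemmas about the concatenation $\wa\wb$ of two words $\wa=(a_1,\dots,a_m)$ and $\wb=(a_{m+1},\dots,a_r)$. For the figure-eight knot, a two-sided factorization at a large partial quotient is proved in \cite{AB}. We only need an inequality, since all the factorials in \eqref{eq:chain} lie in denominators, and we prove it at every position.

The symbols $N_i$, $x_i$, $N$, $x$ will refer to $\wa\wb$. Thus $\wb$ has denominator $M\doteq N_m$ and value $y\doteq x_m\in(0,1]$. Let $Q_i$ and $R_i$, for $0\leq i\leq m+1$, be the solutions of the recursion defining $N_i$ with
$$(Q_m,Q_{m+1})=(1,0),\qquad(R_m,R_{m+1})=(0,1).$$
Then $Q_i$ and $\tilde x_i\doteq Q_{i+1}/Q_i$ are the numbers associated to the word $\wa$. We have
$$N_i=M(Q_i+yR_i),\qquad Q_iR_{i+1}-Q_{i+1}R_i=\pm1,\qquad 0\leq R_i\leq Q_i\quad(i\leq m).$$
It follows that, for $0\leq i<m$,
\begin{equation}\label{eq:close}
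|x_i-\tilde x_i|\leq\frac1{Q_i^2},\qquad|R_ix_i-R_{i+1}|=\frac M{N_i}\leq\frac1{Q_i}.
\end{equation}
Finally let
$$\rho(v)\doteq\lfloor vy+\tfrac13\rfloor,\qquad\omega(\wa)\doteq\sum_{i=1}^m2^{-(m-i)/2}\log(1+a_i).$$

\begin{lemma}\label{lem:onesided}
Let $h,n',s$ be integers with $0\leq h<Q_0$, $0\leq n'<M$ and $\rho(n')\leq s\leq n'y+3$. Suppose that $n\doteq h+n'Q_0+sR_0$ is less than $N$. Then
$$\log P_n(x)\leq\log P_h(\tilde x_0)+\log P_{n'}(y)+C\omega(\wa).$$
\end{lemma}
\begin{proof}
Let $(h_i)$ be the descent of $h$ for the word $\wa$, and let $\varepsilon=s-n'y$, so that $|\varepsilon|\leq3$. For $0\leq i\leq m$ put
$$\nu_i\doteq h_i+n'Q_i+sR_i=h_i+\frac{n'N_i}M+\varepsilon R_i.$$
These are non-negative integers, with $\nu_0=n$ and $\nu_m=n'$. For $0\leq i<m$ put
$$u_i\doteq(\nu_i+\tfrac12)x_i-\nu_{i+1},\qquad\tilde u_i\doteq(h_i+\tfrac12)\tilde x_i-h_{i+1}\in[0,1).$$
Then $u_i-\tilde u_i=(h_i+\frac12)(x_i-\tilde x_i)+\varepsilon(R_ix_i-R_{i+1})$. As $h_i<Q_i$, \eqref{eq:close} gives
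\begin{equation}\label{eq:uclose}
|u_i-\tilde u_i|\leq\frac4{Q_i}=\frac{4\tilde x_i}{Q_{i+1}}.
\end{equation}

\emph{Step 1: the inequality holds with $\ell(\wa)$ in place of $\omega(\wa)$.}
By \eqref{eq:uclose}, Lemma \ref{lem:tracking} applies to $(\nu_i)$, and it also applies to $(h_i)$. Since $Q_{i-1}\geq a_i$, we obtain
$$\frac{nN_i}N\equiv\frac{hQ_i}{Q_0}+O(1/a_i)\pmod1,\qquad1\leq i\leq m.$$
Let $(n_i)$ be the descent of $n$. Apply Proposition \ref{prop:factorial} to $n$ and to $h$. By \eqref{eq:modulus},
$$\log P_n(x)=\log P_h(\tilde x_0)+\log P_{n_m}(y)+O(\ell(\wa)).$$
It remains to show that $P_{n_m}(y)\leq CP_{n'}(y)$. Lemma \ref{lem:tracking} gives $n_m-n'=O(1)$. This settles the case $n_m\geq n'$, because each factor $|2\sin\pi jy|$ is at most $2$.

Suppose that $n_m<n'$. We claim that for $n_m<j\leq n'$ the number $jy$ is at distance more than $\frac13$ from $\mz$. The corresponding factors are then greater than $1$, so that $P_{n_m}(y)\leq P_{n'}(y)$.

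To prove the claim, let $1\leq j\leq n'$, and let $s'$ be an integer with $|s'-jy|\leq\frac13$. Then $0\leq s'\leq\rho(n')\leq s$. Hence the integers $\mu_i=jQ_i+s'R_i$ satisfy $\mu_0\leq n$ and $\mu_m=j$. For $i<m$ we have $N_{i+1}\geq M$, so by \eqref{eq:close}
$$(\mu_i+\tfrac12)x_i-\mu_{i+1}=\frac{x_i}2+(s'-jy)(R_ix_i-R_{i+1})\geq\frac{N_{i+1}}{2N_i}-\frac{M}{3N_i}>0.$$
By induction $n_i\geq\mu_i$ for all $i\leq m$. In particular $n_m\geq j$, which proves the claim.

\emph{Step 2: the part of $\wa$ far from the junction.}
Let $e\geq0$ be the smallest index with $Q_{e+1}<100$. It is at most $m-1$, and $m-e=O(1)$ by \eqref{eq:cf}. Let $i<e$. By \eqref{eq:close} and \eqref{eq:uclose},
$$|u_i-\tilde u_i|\leq\frac{4\tilde x_i}{Q_{i+1}}\leq\frac{\tilde x_i}{25},\qquad|x_i-\tilde x_i|\leq\frac{\tilde x_i^2}{Q_{i+1}^2}\leq\frac{\tilde x_i}{10^4}.$$
So the segment joining $(\tilde x_i,\tilde u_i)$ to $(x_i,u_i)$ lies in the region of point (3) of Lemma \ref{lem:reciprocity}. In particular $u_i>-x_i/2$, that is, $\nu_{i+1}<(\nu_i+1)x_i$. Thus $\nu_i<N_i$ for all $i\leq e$, by induction. Points (1) and (3) of that lemma now give
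$$\log\frac{P_{\nu_i}(x_i)}{P_{\nu_{i+1}}(x_{i+1})}=\log\frac{P_{h_i}(\tilde x_i)}{P_{h_{i+1}}(\tilde x_{i+1})}+O\Big(\frac{\log(1+a_{i+1})}{Q_{i+1}}\Big).$$
We sum over $i<e$ and use $Q_i\geq2^{(m-i-1)/2}$. The result is
$$\log\frac{P_n(x)}{P_h(\tilde x_0)}=\log\frac{P_{\nu_e}(x_e)}{P_{h_e}(\tilde x_e)}+O(\omega(\wa)).$$
Finally apply Step 1 to the words $(a_{e+1},\dots,a_m)$ and $\wb$ and to the integers $h_e,n',s$. It bounds the logarithm on the right by $\log P_{n'}(y)+C\ell(a_{e+1},\dots,a_m)$. Since $m-e=O(1)$, the last term is $O(\omega(\wa))$.
\end{proof}

We write $\J(\wa)$ for the right-hand side of \eqref{eq:chain} at the value of the word $\wa$.

\begin{lemma}\label{lem:super}
For all words $\wa$ and $\wb$,
$$\log\J(\wa\wb)\geq\log\J(\wa)+\log\J(\wb)-C\omega(\wa).$$
\end{lemma}
\begin{proof}
Expand the power in \eqref{eq:chain}. A \emph{state} for $\wa\wb$ is a family of non-negative integers $(n;k_j,l_j)_{1\leq j\leq2g}$ with $n+k_j+l_j=N-1$ for each $j$. Then $\J(\wa\wb)$ is the sum over all states of the positive weights
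$$(2n+1)\prod_{j=1}^{2g}\frac{N^2}{P_n(x)P_{k_j}(x)^2P_{l_j}(x)^2}.$$
Let $(h;\tilde k_j,\tilde l_j)$ be a state for $\wa$, and let $(n';k_j',l_j')$ be a state for $\wb$. Put $s_j=N_{m+1}-\rho(n')-\rho(k'_j)$ and
\begin{align*}
n&=h+n'Q_0+\rho(n')R_0,\\
k_j&=\tilde k_j+k_j'Q_0+\rho(k_j')R_0,\\
l_j&=\tilde l_j+l_j'Q_0+s_jR_0.
\end{align*}
We have $(n'+k_j'+l_j')y=N_{m+1}-y$ with $y>0$. So the integer $\rho(n')+\rho(k_j')+\rho(l_j')$ is less than $N_{m+1}+1$, which means that $s_j\geq\rho(l_j')$. Since $\rho(v)>vy-\frac23$, we also have $s_j\leq l_j'y+y+\frac43\leq l_j'y+3$. Moreover
$$n+k_j+l_j=(Q_0-1)+(M-1)Q_0+N_{m+1}R_0=N-1.$$
Thus we have constructed a state for $\wa\wb$, and Lemma \ref{lem:onesided} applies to each of its entries.

For the remaining factors of the weight, note that $N\geq Q_0M$ and
$$2n+1\geq(2h+1)+2n'Q_0\geq(2h+1)(n'+1)\geq\tfrac12(2h+1)(2n'+1).$$
As $\omega(\wa)\geq\log2$, the weight of the new state is at least $e^{-C\omega(\wa)}$ times the product of the two given weights.

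It remains to see that each state is obtained a bounded number of times. Each of its entries has the form $v=\tilde v+v'Q_0+sR_0$, with $0\leq\tilde v<Q_0$ and $|s-v'y|\leq3$. Hence $|v-v'N/M|\leq4Q_0\leq4N/M$. Given $v$, this leaves a bounded number of choices for $v'$ and then for $s$, and these determine $\tilde v$. Since all weights are positive, summing over the pairs of states proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $F(\wa)\doteq\log\J(\wa)-\frac{\Vol(W_g)}{2\pi}\Sigma(\wa)$, which depends only on the value of $\wa$. By Theorem \ref{teo:growth}, by the inequality $\log N\leq\ell(\wa)$ and by Lemma \ref{lem:super}, there is a constant $C$ such that
$$|F(\wa)|\leq C\ell(\wa),\qquad F(\wa\wb)\geq F(\wa)+F(\wb)-C\omega(\wa).$$

We first consider the convergents $p_n/q_n$ of a random real number $\alpha\in(0,1)$. Under the Gauss measure its partial quotients form a stationary ergodic sequence, and $\log(1+a_1)$ is integrable. Extend it to a stationary ergodic sequence $(a_i)_{i\in\mz}$ and put
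$$\omega_n\doteq\sum_{i\leq n}2^{-(n-i)/2}\log(1+a_i),\qquad Y_{m,n}\doteq F(a_{m+1},\dots,a_n)-C\omega_n\quad(m<n).$$
The sequence $(\omega_n)$ is stationary and integrable, so $\omega_n/n\to0$ almost surely. Since $\omega_m\geq\omega(a_{l+1},\dots,a_m)$, we have
$$Y_{l,n}\geq Y_{l,m}+Y_{m,n}\qquad(l<m<n).$$
Furthermore the expectation of $|Y_{0,n}|$ is $O(n)$. By Kingman's theorem (\cite{Ki}), $Y_{0,n}/n$ converges almost surely to a finite constant. By L\'evy's theorem, $\frac1n\log q_n\to\pi^2/(12\log2)$ almost surely. So there is a constant $\kappa_g$ such that
\begin{equation}\label{eq:ae}
\lim_{n\to\infty}\frac{F(p_n/q_n)}{\log q_n}=\kappa_g\qquad\text{for Lebesgue almost every }\alpha.
\end{equation}

We now pass to $\mathcal F_X$. Fix $\delta>0$, and call a fraction $x$ with denominator $N$ \emph{bad} if $|F(x)-\kappa_g\log N|>\delta\log N$. Let $E_X$ be the set of irrational $\alpha\in(0,1)$ having a bad convergent with denominator at least $\sqrt X$. The sets $E_X$ decrease, and by \eqref{eq:ae} their Lebesgue measure $|E_X|$ tends to $0$.

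The open intervals of length $X^{-2}$ centered at the points of $\mathcal F_X$ are pairwise disjoint and contained in $(0,1)$. By Legendre's criterion, the center of such an interval is a convergent of every irrational number in it. So $\mathcal F_X$ contains at most $X^2|E_X|$ bad fractions with denominator at least $\sqrt X$. It contains at most $X$ fractions with smaller denominator, while $\#\mathcal F_X\sim3X^2/\pi^2$. Hence the proportion of bad fractions tends to $0$.

Since $\log N/\log X\to1$ in probability, it follows that $F(x)/\log X\to\kappa_g$ in probability. This is the first assertion. The second follows by writing
$$\frac{\log\J_{W_g}(x)}{\frac{\Vol(W_g)}{2\pi}\log X}=\frac{\Sigma(x)}{\log X}+\frac{2\pi}{\Vol(W_g)}\,\frac{F(x)}{\log X}$$
and applying Theorem \ref{teo:stable}.
\end{proof}

We end with a comparison. For the figure-eight knot, the results of \cite{BD1} and \cite{AB} express the constant $D_L$ through an integral of Zagier's function. The argument above shows that $D_{W_g}$ exists, but it gives no formula for it.

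\begin{thebibliography}{MM}
\bibitem[Ad]{Ad} C. Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. 287 (1985).
\bibitem[AB]{AB} C. Aistleitner, B. Borda, \emph{A conjecture of Zagier and the value distribution of quantum modular forms}, arXiv:2110.07407.
\bibitem[BD1]{BD1} S. Bettin, S. Drappeau, \emph{Modularity and value distribution of quantum invariants of hyperbolic knots}, Math. Ann. 382 (2022), arXiv:1905.02045.
\bibitem[BD2]{BD2} S. Bettin, S. Drappeau, \emph{Limit laws for rational continued fractions and value distribution of quantum modular forms}, Proc. London Math. Soc. 125 (2022).
\bibitem[Co]{Co} F. Costantino, \emph{Colored Jones invariants of links in $S^3\#_kS^2\times S^1$ and the Volume Conjecture}, J. London Math. Soc. 76 (2007).
\bibitem[CT]{CT} F. Costantino, D. Thurston, \emph{$3$-manifolds efficiently bound $4$-manifolds}, J. Topol. 1 (2008).
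\bibitem[GL]{GL} S. Garoufalidis, T. T. Q. L\^e, \emph{Asymptotics of the colored Jones function of a knot}, Geom. Topol. 15 (2011).
\bibitem[Ka]{Ka} R. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. 39 (1997).
\bibitem[Ki]{Ki} J. F. C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B 30 (1968).
\bibitem[KK]{KK} N. Kurokawa, S. Koyama, \emph{Multiple sine functions}, Forum Math. 15 (2003).
\bibitem[Li]{Li} B. Liehl, \emph{\"Uber die Teilnenner endlicher Kettenbr\"uche}, Arch. Math. 40 (1983).
\bibitem[MM]{MM} H. Murakami, J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. 186 (2001).
\bibitem[Pa]{Pa} A. A. Panov, \emph{Averages over elements of a class of finite continued fractions}, Uspekhi Mat. Nauk 35 (1980).
\bibitem[Ru]{Ru} S. Ruijsenaars, \emph{First order analytic difference equations and integrable quantum systems}, J. Math. Phys. 38 (1997).
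\bibitem[V]{V} R. van der Veen, \emph{Proof of the volume conjecture for Whitehead chains}, Acta Math. Vietnam. 33 (2008).
\bibitem[Za]{Za} D. Zagier, \emph{Quantum modular forms}, in: Quanta of Maths, Clay Math. Proc. 11 (2010).
\bibitem[Zh]{Zh} H. Zheng, \emph{Proof of the volume conjecture for Whitehead doubles of a family of torus knots}, Chinese Ann. Math. Ser. B 28 (2007).
\end{thebibliography}

\end{document}
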